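\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\newcommand{\ZZ}{\mathscr Z}
\newcommand{\HH}{\mathscr H}

\title{An upper bound theorem for Bergman complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a factor depending only on $k$, the largest number of
$k$-cells in the Bergman complex of a matroid of given rank and size, and we
do the same for the faces of given codimension of matroid polytopes. For
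vertices we prove a bound that is attained exactly by Steiner systems. In
particular, the largest number of cyclic flats of a matroid on $n$ elements
has order $2^n/n^{3/2}$. This answers a question of Bonin and de Mier up to a
factor of two.
\end{abstract}

\section{Introduction}

The {\em Bergman complex} $\Gamma_M$ of a matroid $M$ is the link of the
origin in the tropical linear space of $M$. It originates in Bergman's work on
logarithmic limit sets \cite{Be}, and its dependence on the matroid alone was
observed by Sturmfels \cite{St}. Its cells are dual to certain faces of the
matroid polytope $P_M$ (see Section \ref{sec:bergman}). Ardila and Klivans
\cite{AK} and Feichtner and Sturmfels \cite{FS} constructed simplicial
subdivisions of $\Gamma_M$, and these are by now well understood (see
\cite{BDNPP,CFL} for recent results). Less is known about the cells of
$\Gamma_M$ itself. Dlugosch \cite{Dl} decomposed the matroids attached to
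them into connected minors. Delucchi and Dlugosch \cite{DD} described the
whole poset of cells for lattice path matroids, and pointed to the face
structure for general matroids as an open problem. Ferroni and Schr\"oter
\cite{FeS} computed the face numbers of $P_M$ for split matroids.

The first quantitative question about this structure is how many cells there
can be. For a lattice path matroid on $n$ elements, the description in
\cite{DD} shows that $\Gamma_M$ has at most $2n$ vertices. In general the
vertices of $\Gamma_M$ are single elements or {\em cyclic flats} of $M$, and
Bonin and de Mier \cite{BdM} asked how many cyclic flats a matroid on $n$
elements can have. Sparse paving matroids give a lower bound of order
$2^n/n^{3/2}$ \cite{Kn,GS}. The best upper bound known to us has order
$2^n/n$. It comes from the fact that a cyclic flat is spanned by each of its
subsets missing one element, an argument that goes back to Piff's count of
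matroids \cite{Pi} (see also \cite{BPP}).

For cells of higher dimension, the best general estimate known to us comes
from Speyer's $f$-vector conjecture \cite{Sp}, whose proof was completed by
Berget and Fink \cite{BF} using work of Fink, Shaw and Speyer \cite{FSS}.
Every matroid polytope is a cell of a matroid subdivision of a hypersimplex,
and this leads to the bound $O(2^nn^{k+1/2})$ for the number $f_k(\Gamma_M)$
of $k$-cells, for fixed $k$.\\

In this paper we find the true order of magnitude of all these numbers, in
every rank. If $M$ is connected of rank $r\le n-2$ and $0\le k\le r-2$, then
\[
f_k(\Gamma_M)\ \le\ A_k\,\frac{r^k}{n}\binom nr ,
\]
where $A_k$ depends only on $k$, and for all such $n,r,k$ this is best
possible up to the value of $A_k$. The maximum over all ranks therefore has
order $2^nn^{k-3/2}$, smaller by a factor $n^2$ than the estimate above. For
vertices we get more. If $n$ is large and $2\le r\le n/2$, then a matroid of
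rank $r$ has at most
\[
2+\frac1{n-r+1}\binom nr
\]
cyclic flats, with equality exactly for the matroids of Steiner systems
$S(r-1,r,n)$. For sparse paving matroids this is Johnson's bound for constant
weight codes \cite{Jo}; we show that it holds for all matroids.

Two things are left open. We do not determine the best constant $A_k$ for
$k\ge1$. For $r$ close to $n/2$ our upper and lower bounds on the number of
cyclic flats differ by a factor close to two, as do the corresponding bounds
for codes.

Section \ref{sec:prelim} fixes notation and collects the standard facts that
we use. In Section \ref{sec:vertices} we prove the bound on cyclic flats
(Theorem \ref{thm:vertices}) and apply it to the vertices of $\Gamma_M$
(Corollary \ref{cor:vertices}). The proof is a weighted version of Lubell's
random chain argument \cite{Lu}. In Section \ref{sec:faces} we bound the
number of cells of each dimension (Theorem \ref{thm:faces}). There we encode
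a cell by a basis and a few marked elements, adapting the decompositions of
basis activities due to \'Etienne and Las Vergnas \cite{ELV} and to Gioan and
Las Vergnas \cite{GLV}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Matroids}
Our reference for matroid theory is \cite{Ox}. Throughout, $M$ is a matroid
of rank $r$ on a set $E$ of $n$ elements. We write $M[A]$ for the restriction
to $A$, $M/A$ for the contraction of $A$, and $M^*$ for the dual. The number
of bases of $M$ is $b(M)$, and $b(A):=b(M[A])$.

A flat $Z$ is {\em cyclic} if $M[Z]$ has no coloops. The cyclic flats of
$M^*$ are the complements of those of $M$.

\begin{definition}
Let $B$ be a basis. Elements $x\in B$ and $e\notin B$ are {\em neighbors} if
$x$ lies in the fundamental circuit $C(e,B)$, that is, if $B-x+e$ is a basis.
If $E$ is linearly ordered, an element is {\em active} for $B$ if it is
smaller than all its neighbors.
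\end{definition}

The elements without neighbors are the loops and the coloops.

\begin{remark}\label{rem:exchange}
Let $x_1,\dots,x_j\in B$ and $e_1,\dots,e_j\notin B$. Suppose that $x_i$ is a
neighbor of $e_i$, but not of any $e_l$ with $l>i$. Then replacing
$x_1,\dots,x_j$ by $e_1,\dots,e_j$ gives a basis. Indeed, exchanging $x_1$
for $e_1$ does not change the fundamental circuits of $e_2,\dots,e_j$, and we
can continue by induction.
\end{remark}

\begin{remark}\label{rem:chain}
A chain $\emptyset=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_c=E$ has
{\em blocks} $E_i:=F_i\setminus F_{i-1}$ and {\em minors}
$M_i:=M[F_i]/F_{i-1}$. If $B_i$ is a basis of $M_i$ for each $i$, then
$B=\bigcup_i B_i$ is a basis of $M$. For $e\in E_i\setminus B$, the circuit
$C(e,B)$ is contained in $F_i$ and meets $E_i$ in the fundamental circuit of
$e$ in $M_i$. So if $x\in E_l\cap B$ and $e\in E_i\setminus B$ are neighbors,
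then $l\le i$. Within one block, being neighbors means the same for $B$ as
for $B_i$.
\end{remark}

We need one classical result on activities. It says that both linear
coefficients of the Tutte polynomial of a connected matroid are positive.

\begin{lemma}[Crapo \cite{Cr1,Cr2}]\label{lem:crapo}
Let $N$ be a connected matroid on an ordered set with at least two elements,
and let $m$ be the smallest element. Then $N$ has a basis containing $m$, and
also a basis avoiding $m$, for which $m$ is the only active element.
\end{lemma}

\subsection{Matroid polytopes and Bergman complexes}\label{sec:bergman}
The following facts can be found in \cite{AK,FS}. The {\em matroid polytope}
$P_M\subseteq\mathbb R^E$ is the convex hull of the indicator vectors of the
bases. Its dimension is $n$ minus the number of connected components of $M$.
Each face of $P_M$ is the polytope of a matroid on $E$, called the {\em type}
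of the face. The types of faces are exactly the direct sums
$M_1\oplus\dots\oplus M_c$ of the minors of the chains in Remark
\ref{rem:chain}. After splitting each minor into its components, we may take
all the $M_i$ to be connected.

Let $M$ be connected. The {\em Bergman complex} $\Gamma_M$ consists of the
proper faces of the polar of $P_M$ that are dual to faces of loopless type.
It has dimension $r-2$. Its $k$-cells correspond to the faces of $P_M$ whose
type is loopless and has $k+2$ components.

\begin{remark}\label{rem:flacets}
The vertices of $\Gamma_M$ correspond to the {\em flacets} of $M$. These are
the flats $F\ne\emptyset,E$ for which $M[F]$ and $M/F$ are connected. A
flacet is either a singleton or a cyclic flat. Every facet of $P_M$ comes
from a flacet or from an inequality $x_e\ge0$.
\end{remark}

\subsection{Sparse paving matroids}
Let $2\le r\le n-2$, and let $\HH$ be a family of $r$-subsets of $E$, any two
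of which share at most $r-2$ elements. The remaining $r$-subsets are the
bases of a matroid, and the members of $\HH$ are its circuit-hyperplanes.
Matroids of this form are called {\em sparse paving}. The class is closed
under duality and minors. If each $(r-1)$-set lies in a member of $\HH$, then
$\HH$ is a {\em Steiner system} $S(r-1,r,n)$, and we speak of the matroid of
this system.

\begin{remark}\label{rem:paving}\hfill
\begin{itemize}
\item[(i)] If $n\ge5$, a sparse paving matroid with $2\le r\le n-2$ is
connected. Its circuits have at least $r$ elements and its cocircuits at
least $n-r$, so it has no loops or coloops. Two components would each have
rank at least $r-1$, which forces $r=2$, and dually $n-r=2$.
\item[(ii)] One can always choose $\HH$ with $|\HH|\ge\frac1n\binom nr$.
Following Graham and Sloane \cite{GS}, identify $E$ with $\mathbb Z/n$, sort
the $r$-sets by their sum, and take the largest class.
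\end{itemize}
\end{remark}

\section{The number of vertices}\label{sec:vertices}

For $2\le r\le n-2$ put
\[
s:=\min(r,n-r),\qquad J(n,r):=\frac{1}{n-s+1}\binom nr .
\]
Thus $\frac1n\binom nr\le J(n,r)<\frac2n\binom nr$. The number $J(n,r)$ is
the number of blocks of a Steiner system $S(s-1,s,n)$, if one exists.

\begin{theorem}\label{thm:vertices}
There is an absolute constant $n_0$ with the following property. Let $M$ be a
matroid of rank $r$ on $n$ elements, with $2\le r\le n-2$, and suppose that
$n\ge 6s$ or $n\ge n_0$. Then $M$ has at most $J(n,r)+2$ cyclic flats.
Equality holds if and only if $M$ or $M^*$ is the matroid of a Steiner system
$S(s-1,s,n)$.
\end{theorem}

We make no attempt to obtain a good value for $n_0$. The proof rests on two
estimates for the number of bases.

\begin{lemma}\label{lem:bases}\hfill
\begin{itemize}
\item[(a)] Let $N$ be a matroid of rank $\rho\ge1$ without loops or coloops.
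If $N$ is a circuit, then $b(N)=\rho+1$. Otherwise
$b(N)\ge\max(2\rho,\rho+2)$.
\item[(b)] If $Z\subsetneq Z'$ are cyclic flats of $M$, then
$b(Z')\ge2\,b(Z)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The claim about circuits is clear. Otherwise $N$ has at least $\rho+2$
elements. This settles the case $\rho=1$, and for $\rho\ge2$ it is enough to
show $b(N)\ge2\rho$.

Fix a basis $B$, and let $p$ be the number of elements of $B$ with exactly
one neighbor. Single exchanges give at least $2\rho-p$ bases. Choose distinct
$f_1,f_2\notin B$ and neighbors $y_1,y_2$ of $f_1,f_2$ respectively. If
$x\in B$ has a unique neighbor $e$, put $i=1$ when $e\neq f_1$ and $i=2$ when
$e=f_1$. Then $x$ is not a neighbor of $f_i$, so $B-x-y_i+e+f_i$ is a basis
by Remark \ref{rem:exchange}. Two distinct elements $x,x'$ can give the same
basis only if $\{x,x'\}=\{y_1,y_2\}$. Counting $B$ itself, we get
$b(N)\ge1+(2\rho-p)+(p-1)=2\rho$.

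(b) By Remark \ref{rem:chain} we have $b(Z')\ge b(Z)\,b(M[Z']/Z)$. The
matroid $M[Z']/Z$ is nonempty and has no loops or coloops, so it has at least
two bases.
\end{proof}

\begin{lemma}\label{lem:few}
There is a constant $\rho_0$ such that the following holds. Let $N$ be a
matroid of rank $\rho\ge\rho_0$ without loops or coloops, and suppose that
$b(N)<16\rho^2$. Order any basis $B$ of $N$ uniformly at random. Then the
probability that some nonempty proper initial segment of $B$ spans a cyclic
flat is at most $1/3$.
\end{lemma}

\begin{proof}
For $x\in B$ let $R(x)\ne\emptyset$ be the set of neighbors of $x$. Group the
elements of $B$ into classes according to $R(x)$, and let $m$ be the number
of classes.

\smallskip
\noindent{\em Claim: if $\rho_0$ is large enough, then $m\le\rho/7$.}

Suppose that $m>\rho/7$, and pick one element from each class. Put
$\ell=6500$. Among the chosen elements there is a set $U$ of $u>\rho/14$
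elements such that either $|R(x)|\ge\ell$ for all $x\in U$, or $|R(x)|<\ell$
for all $x\in U$.

Given a pair in $U$, name its members $x,y$ so that
$R(x)\not\subseteq R(y)$, and fix $e\in R(x)\setminus R(y)$. For every
$f\in R(y)$, Remark \ref{rem:exchange} applies to the sequence $(y,f),(x,e)$
and shows that $B-x-y+e+f$ is a basis. In the first alternative this gives
\[
b(N)\ge \ell\binom u2 .
\]
In the second alternative, at least $u-4^\ell$ elements $z\in U$ have a
neighbor $g\notin R(x)\cup R(y)$, because the sets $R(z)$ are distinct. The
sequence $(y,f),(x,e),(z,g)$ then gives a basis $B'$ with
$B\setminus B'=\{x,y,z\}$. Each triple arises from at most three pairs, so
\[
b(N)\ge\frac13\binom u2(u-4^\ell).
\]
For large $\rho$ both bounds exceed $16\rho^2$, which proves the claim.

\smallskip
Now suppose that $I\subseteq B$ spans a cyclic flat. The elements of
$\cl(I)\setminus I$ have all their neighbors in $I$, and each element of $I$
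is a neighbor of one of them. Hence $I$ is a union of classes.

The set $I$ is an initial segment with probability $1/\binom{\rho}{|I|}$.
This number is unchanged when $I$ is replaced by $B\setminus I$, which is
again a union of classes. If $I$ is a union of $j$ classes and
$|I|\le\rho/2$, then $\binom\rho{|I|}\ge\binom\rho j$. The probability in
question is therefore at most
\[
2\sum_{j=1}^{m}\frac{\binom mj}{\binom\rho j}
\le2\sum_{j\ge1}\Big(\frac m\rho\Big)^j\le\frac13 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vertices}]
By duality we may assume $r\le n/2$. Then
$J:=J(n,r)=\frac1r\binom n{r-1}$. The matroid of a Steiner system
$S(r-1,r,n)$ has $J+2$ cyclic flats, namely $\emptyset$, $E$ and the blocks.
We have to prove the inequality, and that there is no other case of equality.

We may also assume that $M$ is loopless. If not, delete the loops and put
them back one at a time by free extension. This gives a loopless matroid $M'$
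of rank $r$ on $E$. The nonspanning cyclic flats of $M$, with the loops
removed, are cyclic flats of $M'$, and so is $E$. Hence $M'$ has at least as
many cyclic flats as $M$. Moreover $M'$ is not the matroid of a Steiner
system, because the last element added lies in no nonspanning circuit.

Let $\ZZ$ be the set of cyclic flats other than $\emptyset$ and $E$. Choose a
uniformly random ordering $\sigma$ of $E$. We say that $\sigma$ {\em visits}
a flat $Z\in\ZZ$ of rank $\rho$ if its first $\rho$ elements form a basis of
$Z$. This happens with probability $b(Z)/\binom n\rho$. The flats visited by
$\sigma$ form a chain. Define
\[
w(Z):=\frac{\binom n\rho}{J\,b(Z)},\qquad
t_\rho:=\frac{\binom n\rho}{J(\rho+1)} .
\]
By Lemma \ref{lem:bases}(a), and since $\binom n\rho\le\binom n{r-1}=rJ$, we
have
\begin{equation}\label{eq:w}
w(Z)=t_\rho\,\frac{\rho+1}{b(Z)}\le t_\rho
\qquad\text{and}\qquad w(Z)\le\frac r{b(Z)} .
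\end{equation}
Furthermore
\begin{equation}\label{eq:t}
t_{r-1}=1,\qquad
\frac{t_{\rho-1}}{t_\rho}=\frac{\rho+1}{n-\rho+1}\le q:=\frac r{n-r+2}
\quad\text{for }1\le\rho\le r-1 .
\end{equation}

We let each $Z\in\ZZ$ place a charge on some of the orderings that visit it,
in such a way that its expected charge is $1/J$. Then the expected total
charge on $\sigma$ is $|\ZZ|/J$. An ordering that visits a circuit-hyperplane
visits no other member of $\ZZ$, since a circuit properly contains no
nonempty cyclic flat. Such an ordering will receive total charge exactly $1$.
We show that every other ordering receives less than $1$.

\smallskip
\noindent{\em \underline{Case 1}: $n\ge6r$.}
Each $Z$ charges $w(Z)$ to every ordering that visits it. Here $q<1/5$. By
\eqref{eq:w} and \eqref{eq:t}, the visited flats of rank at most $r-2$
contribute less than $\sum_{j\ge1}5^{-j}=1/4$. A circuit-hyperplane
contributes $1$. Any other hyperplane in $\ZZ$ contributes at most
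$r/\max(2r-2,r+1)\le3/4$, by Lemma \ref{lem:bases}(a). So the charges are as
claimed.

\smallskip
\noindent{\em \underline{Case 2}: $r\ge r_0$, for a large absolute constant
$r_0$.}
Call $Z\in\ZZ$ {\em low} if $\rk Z<r/2$. Call any other $Z\in\ZZ$ {\em rich}
if $b(Z)\ge4r^2$, and {\em poor} if $b(Z)<4r^2$.

Low and rich flats charge $w(Z)$ to every ordering that visits them. For
$\rho\le3r/4$ the ratio in \eqref{eq:t} is at most $(3r+4)/(5r+4)\le2/3$. So
the low flats visited by $\sigma$ contribute at most
\[
\sum_{\rho<r/2}t_\rho\le3\Big(\frac23\Big)^{r/4-1}\le\frac1{2r}.
\]
By \eqref{eq:w} and Lemma \ref{lem:bases}(b), the rich flats visited by
$\sigma$ contribute at most
\[
\frac r{4r^2}\Big(1+\frac12+\frac14+\cdots\Big)=\frac1{2r}.
\]

A poor flat $Z$ charges only those orderings for which it is the smallest
visited member of $\ZZ$. It charges each of them $w(Z)/p(Z)$, where $p(Z)$ is
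the probability of this event given that $Z$ is visited. Thus each ordering
is charged by at most one poor flat. Let $\rho=\rk Z$.

If $Z$ is a circuit, then $p(Z)=1$ and the charge is $t_\rho$. This equals
$1$ if $Z$ is a hyperplane, and is at most $q\le r/(r+2)$ otherwise.

If $Z$ is not a circuit, then $2\rho\le b(Z)<4r^2\le16\rho^2$. Given that
$\sigma$ visits $Z$, its first $\rho$ elements form a basis of $Z$ in
uniformly random order. Lemma \ref{lem:few}, applied to $M[Z]$, gives
$p(Z)\ge2/3$. So the charge is at most
\[
\frac32\cdot\frac{\rho+1}{2\rho}\le\frac45\le\frac r{r+2}.
\]

Hence an ordering that visits no circuit-hyperplane receives at most
$\frac r{r+2}+\frac1r<1$.

\smallskip
With $n_0:=6r_0$, the two cases cover the hypothesis of the theorem. We
conclude that $|\ZZ|\le J$. If equality holds, then every ordering visits a
circuit-hyperplane, so every $(r-1)$-set is a basis of one. The
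circuit-hyperplanes then form a Steiner system $S(r-1,r,n)$, and they are the
only dependent $r$-sets. Thus $M$ is the matroid of this system.
\end{proof}

\begin{corollary}\label{cor:vertices}
Under the hypotheses of Theorem \ref{thm:vertices}, let $M$ be connected of
rank $r\ge3$. Then $P_M$ has at most $2n+J(n,r)$ facets, and
\[
f_0(\Gamma_M)\le n+J(n,r).
\]
Equality holds in the latter bound if and only if $M$ or $M^*$ is the matroid
of a Steiner system $S(s-1,s,n)$.
\end{corollary}

\begin{proof}
The bounds and the necessity of the condition follow from Theorem
\ref{thm:vertices} and Remark \ref{rem:flacets}. Conversely, in the Steiner
case $M$ is sparse paving with $J(n,r)$ circuit-hyperplanes, and all of them
are flacets. Each singleton $\{e\}$ is a flat because $r\ge3$, and $M/e$ is
connected by Remark \ref{rem:paving}(i).
\end{proof}

By Keevash's theorem \cite{Ke}, for each $s$ the required Steiner systems
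exist for infinitely many $n$. By Remark \ref{rem:paving}(ii), the bound
$J(n,r)$ is asymptotically sharp whenever $s=o(n)$, and it is always sharp up
to a factor of two. Matroids of rank or corank at most $1$ have at most two
cyclic flats, so we obtain the following answer to the question of Bonin and
de Mier.

\begin{corollary}\label{cor:cyclic}
For $n\ge n_0$, the largest number $z_n$ of cyclic flats of a matroid on $n$
elements satisfies
\[
\frac1n\binom n{\lfloor n/2\rfloor}\le z_n\le
2+\frac2n\binom n{\lfloor n/2\rfloor}.
\]
In particular, $z_n$ has order $2^n/n^{3/2}$.
\end{corollary}

\begin{example}
The Bergman complex of a connected matroid of rank $3$ on $19$ elements has
at most $19+57$ vertices, and this number is attained exactly by the Steiner
triple systems on $19$ points. Some condition on $n$ is needed in Theorem
\ref{thm:vertices}: the direct sum of three parallel pairs has $8$ cyclic
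flats, whereas $J(6,3)+2=7$.
\end{example}

\section{Cells of higher dimension}\label{sec:faces}

\begin{theorem}\label{thm:faces}
For every $k\ge0$ there is a constant $A_k$ such that the following holds for
every connected matroid $M$ of rank $r$ on $n$ elements with $2\le r\le n-2$.
\begin{itemize}
\item[(a)] If $k\le r-2$, then $f_k(\Gamma_M)\le A_k\frac{r^k}n\binom nr$.
\item[(b)] The polytope $P_M$ has at most $A_k\frac{n^k}n\binom nr$ faces of
codimension $k+1$.
\end{itemize}
For $n\ge5$, the bound \textup{(a)} is attained up to a factor depending only
on $k$, for all $n$ and $r$. The same is true of \textup{(b)} if in addition
$n\ge2k+4$.
\end{theorem}

The main work is to count the faces whose type has no loops and no coloops.

\subsection{Connected chains}

\begin{definition}
A {\em connected $c$-chain} of $M$ is a chain
$\emptyset=F_0\subsetneq\dots\subsetneq F_c=E$ all of whose minors $M_i$ are
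connected and have at least two elements. We write $\kappa_c(M)$ for the
number of connected $c$-chains.
\end{definition}

The minors of such a chain have no loops or coloops. It follows that each
$F_i$ is a cyclic flat and that $c\le\min(r,n-r)$. Taking complements shows
that $\kappa_c(M)=\kappa_c(M^*)$.

The next lemma is a variant of the active filtration of a basis \cite{GLV},
in which the minima of the blocks may come in any order.

\begin{lemma}\label{lem:encode}
Let $N$ be a matroid on an ordered set, and let $j\ge2$. Given a connected
$j$-chain of $N$, let $m_i$ be the smallest element of its $i$-th block.
Using Lemma \ref{lem:crapo}, choose a basis $B_i$ of the $i$-th minor whose
only active element is $m_i$, such that $m_1\notin B_1$ and $m_j\in B_j$. For
$1<i<j$ either choice is allowed. Then the chain is determined by the basis
$B=\bigcup_iB_i$ and the sequence $(m_2,\dots,m_{j-1})$.
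\end{lemma}

\begin{proof}
We use Remark \ref{rem:chain} throughout. An element other than
$m_1,\dots,m_j$ has a smaller neighbor in its own block, so it is not active
for $B$. All neighbors of $m_1$ lie in the first block and all neighbors of
$m_j$ lie in the last, so both are active for $B$. Hence, once
$m_2,\dots,m_{j-1}$ are set aside, $m_1$ is the only active element outside
$B$ and $m_j$ is the only active element in $B$.

We can now assign the remaining elements $y$ to their blocks, in increasing
order. If $y\notin B$, its neighbors lie in its own block or in earlier ones,
and at least one smaller neighbor lies in its own block. So $y$ belongs to
the last block that contains a smaller neighbor of $y$. In the same way, if
$y\in B$, then $y$ belongs to the first block that contains a smaller
neighbor of $y$.
\end{proof}

\begin{lemma}\label{lem:pairs}
Let $1\le r\le n/2$. There are at most $n\binom n{r-1}$ pairs $(X,e)$ in
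which $X$ is independent, $|X|\le r-1$ and $e\in\cl(X)\setminus X$.
\end{lemma}

\begin{proof}
Let $a_t$ be the number of such pairs with $|X|=t$. In a random ordering of
$E$, the longest independent initial segment has length $t$ with probability
$a_t/\big((n-t)\binom nt\big)$. These probabilities have sum at most $1$, and
$(n-t)\binom nt\le n\binom n{r-1}$ for $t\le r-1$.
\end{proof}

\begin{proposition}\label{prop:chains}
There is an absolute constant $A$ such that, for all $c\ge2$ and all matroids
$M$ with $2\le r\le n-2$,
\[
\kappa_c(M)\le A\,s^{c-2}J(n,r).
\]
\end{proposition}

\begin{proof}
By duality we may assume $s=r\le n/2$. For $c=2$ the claim follows from
Theorem \ref{thm:vertices} when $n\ge n_0$, and from $\kappa_2(M)\le2^n$ when
$n<n_0$. Now let $c\ge3$. Since $rJ(n,r)=\binom n{r-1}$, we have to show that
\[
\kappa_c(M)\le A\,r^{c-3}\binom n{r-1}.
\]
Fix an order on $E$. Given a connected $c$-chain, apply Lemma
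\ref{lem:encode} to its first $c-1$ blocks, which form a connected chain of
$M[F_{c-1}]$. This gives an independent set $X$ with $|X|\le r-1$ and
$\cl(X)=F_{c-1}$. The whole chain is determined by $X$ and the $c-3$ elements
$m_2,\dots,m_{c-2}$. For each of these elements we may choose whether it
belongs to $X$.

\smallskip
\noindent{\em \underline{Case 1}: $r\le n/3$.}
Take all of $m_2,\dots,m_{c-2}$ in $X$. Since
$\binom n{t-1}\le\frac12\binom nt$ for $t\le n/3$, we get
\[
\kappa_c(M)\le r^{c-3}\sum_{t\le r-1}\binom nt\le2r^{c-3}\binom n{r-1}.
\]

\smallskip
\noindent{\em \underline{Case 2}: $r>n/3$ and $c\ge4$.}
Take $m_2\notin X$ and $m_3,\dots,m_{c-2}\in X$. Then $(X,m_2)$ is one of the
pairs of Lemma \ref{lem:pairs}, so
\[
\kappa_c(M)\le r^{c-4}\,n\binom n{r-1}\le3r^{c-3}\binom n{r-1}.
\]

\smallskip
\noindent{\em \underline{Case 3}: $r>n/3$ and $c=3$.}
Here we use two other encodings. The sums below run over all connected
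$3$-chains.

\smallskip
\noindent{\em Claim 1: $\sum|E_1|\le n\binom n{r-1}$.}

Let $B_1$ be the basis of $M_1$ chosen greedily from the largest element
down. Let $B_2$ be the basis of $M_2$ chosen greedily from the smallest
element up. Put $X=B_1\cup B_2$, a basis of $M[F_2]$. Every element of
$E_1\setminus X$ is active for $X$. No element of $E_2\setminus X$ is active,
because $M_2$ has no loops. Since $M_1$ has no coloops, $F_1$ is the union of
the fundamental circuits of the active elements of $\cl(X)\setminus X$. Hence
$X$ determines the chain.

For $e\in E_1\setminus X$, the set $Y=X+e$ contains exactly one circuit $C$,
and $e=\min C$. So $Y$ determines $e$, $X$ and the chain. Each $y\in C$ gives
a pair $(Y-y,y)$ as in Lemma \ref{lem:pairs}, and this pair determines $Y$.
As $e$ runs through $E_1\setminus X$, the circuits $C$ cover $E_1$. Thus each
chain produces at least $|E_1|$ pairs, and different chains produce different
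pairs. This proves Claim 1.

\smallskip
\noindent{\em Claim 2: $\sum|E_2|\le 2n\binom n{r-1}$.}

Fix $x\in E$ and reorder $E$ so that $x$ comes first. Every chain with
$x\in E_2$ now has $m_2=x$. By Lemma \ref{lem:encode}, applied to $M$ with
$j=3$, there are at most $b(M)\le\binom nr\le2\binom n{r-1}$ such chains.
Summing over $x$ proves Claim 2.

\smallskip
Together the claims give $\sum|F_2|\le3n\binom n{r-1}$. So at most
$60\binom n{r-1}$ chains have $|F_2|\ge n/20$. The number of remaining chains
is at most
\[
2^{n/20}\sum_{t\le n/20}\binom nt\le(40\mathrm e)^{n/20}\le3^{n/3}
\le3\binom n{\lfloor n/3\rfloor}\le3\binom n{r-1}.
\]
Hence $\kappa_3(M)\le63\binom n{r-1}$.
\end{proof}

\subsection{Counting faces}

\begin{proof}[Proof of Theorem \ref{thm:faces}]
All implicit constants depend only on $k$. Consider a face of $P_M$ of
codimension $k+1$, so that its type has $k+2$ components. Let $K$ be the set
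of coloops and $L$ the set of loops of this type. Put $a=|K|$, $l=|L|$ and
$c=k+2-a-l$. The face is determined by $K$, $L$ and a face of the polytope of
$M/K\setminus L$ whose type has $c$ components and no loops or coloops. By
Section \ref{sec:bergman}, this last face is given by a connected $c$-chain
of $M/K\setminus L$, which is a matroid of rank $r-a$ on $n-a-l$ elements.

Suppose first that $c\ge2$. Then $a+l\le k$ and $n-a-l\ge n/(k+1)$. By
Proposition \ref{prop:chains}, the number of faces with given $a$ and $l$ is
at most
\begin{align*}
\binom na\binom{n-a}l\cdot\frac{2A\,r^{c-2}}{n-a-l}\binom{n-a-l}{r-a}
&=\frac{2A\,r^{c-2}}{n-a-l}\binom ra\binom{n-r}l\binom nr\\
&=O\Big(\frac{r^{k-l}n^l}n\binom nr\Big).
\end{align*}
This is within the bound (b). For cells of $\Gamma_M$ we have $l=0$, and it
is within the bound (a).

If $c\le1$, the face is determined by $K$ and $L$, and $c=0$ occurs only for
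$n=k+2$. So there are $O(n^{k+1})$ such faces. This proves (b), because
$\binom nr\ge\binom n2$. In (a) we have $l=0$ and $c=1$, so there are at most
$\binom n{k+1}$ such cells. Since $2\le r-k\le n-k-2$, we have
\[
\binom nk\binom{n-k}2\le\binom nk\binom{n-k}{r-k}=\binom rk\binom nr .
\]
It follows that
\[
\binom n{k+1}\le(n-k)\binom nk\le\frac2{n-k-1}\binom rk\binom nr
=O\Big(\frac{r^k}n\binom nr\Big),
\]
which proves (a).

For the lower bounds let $n\ge5$. By Remark \ref{rem:paving} there is a
connected sparse paving matroid $M$ of rank $r$ with at least
$\frac1n\binom nr$ circuit-hyperplanes. Let $H$ be one of them, and let
$K\subseteq H$ have $k\le r-2$ elements. Consider the chain that adds the
elements of $K$ one at a time, then the rest of $H$, then the rest of $E$.
Its minors are $k$ coloops, a circuit on $H\setminus K$, and a parallel class
on $E\setminus H$. They define a $k$-cell of $\Gamma_M$. This cell determines
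$K$ and the unordered pair $\{H\setminus K,E\setminus H\}$, so
\[
f_k(\Gamma_M)\ge\frac1{2n}\binom rk\binom nr .
\]
As $\binom rk\ge(r/k)^k$ for $k\ge1$, the bound (a) is sharp up to a constant
factor. Finally, $P_M$ and $P_{M^*}$ are congruent, so in (b) we may assume
$r\ge n/2$. If $n\ge2k+4$, then $k\le r-2$, and the faces just constructed
show that (b) is sharp as well.
\end{proof}

Taking the maximum over all ranks gives the following.

\begin{corollary}
Fix $k\ge0$. Among connected matroids on $n$ elements, the largest number of
$k$-cells of $\Gamma_M$ and the largest number of faces of codimension $k+1$
of $P_M$ both have order $2^nn^{k-3/2}$ as $n\to\infty$.
\end{corollary}

\begin{proof}
For $2\le r\le n-2$ apply Theorem \ref{thm:faces}; the lower bound is given
by $r=\lfloor n/2\rfloor$. For $r=1$ and $r=n-1$ the polytope $P_M$ is a
simplex.
\end{proof}

\begin{example}
Let $n=2r$. The Bergman complex of the uniform matroid is a skeleton of a
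simplex, with $n$ vertices and $\binom n2$ edges once $r\ge3$. For a lattice
path matroid it has at most $2n$ vertices. For the sparse paving matroids of
Remark \ref{rem:paving}(ii), the numbers of vertices and edges have orders
$2^n/n^{3/2}$ and $2^n/n^{1/2}$. By Theorem \ref{thm:faces}, no matroid
exceeds these orders.
\end{example}

\end{document}
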